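\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ALG}{\textbf{\emph{ALG}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Counting Proof of the Throughput--Delay Guarantee for
Cross-Layer Scheduling in Multi-Hop Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Xue and Ekici, by which a
cross-layer algorithm with finite buffers comes $\epsilon$-close to the
optimal throughput of a multi-hop wireless network with an
$O(\frac1\epsilon)$ guarantee on average delay. The original proof bounds
the drift of a cubic Lyapunov function and compares it with that of a
stationary randomized policy. We need neither object. One double count, of
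the kind behind Little's law, handles all three virtual queues and their
coupling to the network. The algorithm and the hypotheses are unchanged.
The resulting bounds have a smaller constant and hold on every run and
over every finite horizon.
\end{abstract}

\section{Introduction}
Back-pressure scheduling \cite{TE} combined with congestion control
\cite{NML} approaches the optimal throughput of a multi-hop network, but it
does so by building up long packet queues. Xue and Ekici \cite{XE} moved
the long backlogs into virtual queues. Their algorithm keeps every packet
queue at size $O(\frac1\epsilon)$ and meets a delay threshold and a minimum
rate for each flow.

Their analysis has two main components. The first is a Lyapunov function
with three quadratic terms and a cubic term that ties virtual queues to
packet queues, each term needing its own drift estimate. The second is the
existence of a stationary randomized policy for every point of the capacity
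region, which is quoted from the literature.

In this paper, we replace the first component by one observation:
\emph{while a unit of work waits in a first-in first-out queue, the service
it sees is at most the backlog it found, plus one slot's worth}. Summing
over all units bounds the time average of backlog times service. The count
tolerates any other quantity that exceeds the service by at most a constant
on each interval. After normalization, the back-pressure of an entire
multi-hop flow is such a quantity, so the network needs no term of its own.
We replace the second component by a telescoping sum along the path of a
packet.

Section II reviews earlier work and Section III fixes the model. Section IV
states the algorithm and proves the theorem. Section V draws two further
consequences from the proof, and Section VI concludes.

\section{Related Work}
Link weights that multiply a source backlog by a back-pressure, and the
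product-form Lyapunov functions that go with them, were used for finite
buffers by Giaccone, Leonardi and Shah \cite{GLS} and by Le, Modiano and
Shroff \cite{LMS}. The algorithm studied here, the buffer bound
(Proposition 1) and the main result (Theorem 1) are due to Xue and Ekici.
We work from the arXiv version of \cite{XE}, whose drift argument is the
only earlier proof of the theorem that we have seen. From it we also keep
the idea of testing the controller and the scheduler against two rate
vectors that differ by $\epsilon$.

Neely has given a sample-path analysis \cite{Nuni} and a simplified
finite-horizon analysis \cite{Nsimple} of the general drift-plus-penalty
method. Both are based on Lyapunov drift.

Our tools are classical. Exchanging a sum over time for a sum over
customers is the principle behind Little's law \cite{Little} and its
extension $H=\lambda G$ \cite{Bru,HS}, including the fluid versions in
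\cite{GW}. Bounds that hold on every interval up to an additive constant
are in the style of Cruz \cite{Cruz}. Lemma 2 is weak duality for
multicommodity flow, and Lemma 3 is the usual quadratic identity for
back-pressure. Both have counterparts in \cite{TE} and in the work of
Awerbuch and Leighton \cite{AL}. Our contribution is to apply the count of
Lemma 1 to the interval bound of Lemma 3, which makes the Lyapunov function
unnecessary. No cited result is used in the proofs.

\section{Network Model}
\subsection{Network Elements}
The model is that of \cite{XE}. Time is slotted, and there are $N$ nodes, a
set $\mathcal L$ of directed links, and $K$ flows. Flow $c$ has a source
$b(c)$, a destination $d(c)\ne b(c)$, a minimum rate $a_c\ge0$ and a delay
threshold $\rho_c$. Its transport layer never runs out of packets, and it
admits $A_c(t)\le\mu_M$ of them to $b(c)$ in slot $t$. Packets are
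indivisible, so $A_c(t)$ and $\mu_M\ge1$ are integers.

A \emph{link schedule} is an array $\mu^c_{mn}\in\{0,1\}$, indexed by flows
and links, in which every node takes part in at most one transmission and
no flow is sent into its own source. A scheduled link moves one packet if
the sender holds one at the start of the slot. Packets leave the network
only at their destination. We write $U^c_n(t)$ for the number of flow $c$
packets at node $n$, so that $U^c_{d(c)}(t)=0$.

\subsection{Network Constraints and Approaches}
Each flow has a virtual input rate $R_c(t)\in[0,\mu_M]$ and three virtual
queues. With $[x]^+=\max\{x,0\}$, they evolve by
\begin{align}
S_c(t+1)&=[S_c(t)-A_c(t)]^++R_c(t),\label{S}\\
Z_c(t+1)&=[Z_c(t)-R_c(t)]^++a_c,\label{Z}\\
X_c(t+1)&=[X_c(t)-\rho_cR_c(t)]^++\textstyle\sum_nU^c_n(t).\label{X}
\end{align}
They enforce, in turn, the admission of the virtual input, the minimum rate
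and the delay threshold. All queues, actual and virtual, start empty. For a
horizon $T\ge1$ we write
\[
\av f=\frac1T\sum_{t=0}^{T-1}f(t).
\]
A queue $Q$ is \emph{stable} if $\limsup_{T\to\infty}\E\av Q<\infty$.

The capacity region $\Lambda$ consists of the mean arrival rates $(z_c)$
for which some scheduling policy, without congestion control, keeps all
packet queues stable. Given $\epsilon>0$, let $(r_c)$ maximize $\sum_cr_c$
subject to $(r_c+\epsilon)\in\Lambda$ and $r_c\ge a_c$. As in \cite{XE}, we
assume that $r_c>a_c$ for every $c$. Our $S_c$, $A_c$ and $r_c$ are denoted
there by $U^c_{s(c)}$, $\mu^c_{s(c)b(c)}$ and $r^*_{\epsilon,c}$.

\section{The Control and Scheduling Algorithm}
\subsection{Algorithm Description and Analysis}
The algorithm \ALG{} of \cite{XE} has parameters $V>0$ and $q_M\ge\mu_M$.
Put $p=q_M-\mu_M$. In each slot it makes the following decisions.

\textbf{1) Congestion Controller}: Set $R_c(t)=\mu_M$ if
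\begin{equation}\label{ctrl}
\frac p{q_M}S_c(t)\le V+\rho_cX_c(t)+Z_c(t),
\end{equation}
and $R_c(t)=0$ otherwise.

\textbf{2) Scheduling Policy}: Set $A_c(t)=\mu_M$ if
$S_c(t)(p-U^c_{b(c)}(t))>0$, and $A_c(t)=0$ otherwise. Give flow $c$ on
link $(m,n)$ the weight $S_c(t)(U^c_m(t)-U^c_n(t))$. Choose a link schedule
$(\mu^c_{mn}(t))$ of maximum total weight, using only entries of positive
weight.\footnote{In \cite{XE} all weights carry a factor $1/q_M$, and
admission is an extra link that interferes with no other. The maximum is
found by assigning each link to its heaviest flow and then solving a
matching problem. The heaviest flow is understood to be chosen among those
allowed on the link, as the proof in \cite{XE} also requires.} Ties may be
broken in any way.

\begin{proposition}
Under \ALG, $U^c_n(t)\le q_M$ for all $n,c,t$.
\end{proposition}
\begin{IEEEproof}
Use induction on $t$. A source queue grows only when it is below $p$, and
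then by at most $\mu_M$. Any other queue gains at most one packet, and that
packet comes from a queue that is longer by at least one.
\end{IEEEproof}

To state the main result, let $C=\frac12(2N-1+\mu_M^2)$ and
\begin{align*}
\delta&=\min_c\min\Big\{\frac{\epsilon p-C}{q_M},\
\rho_cr_c-Nq_M,\ r_c-a_c\Big\},\\
B_0&=\mu_M\sum_c\big(\tfrac12Nq_M+Nq_M\rho_c+a_c\big),\\
B&=\tfrac12NKq_M\mu_M+K\frac p{q_M}\mu_M^2
+\tfrac12\mu_M^2\sum_c\rho_c^2\\
&\quad+\tfrac12KN^2q_M^2+\tfrac12K\mu_M^2+\tfrac12K\sum_ca_c^2.
\end{align*}
Here $B$ is the constant of \cite{XE}, and $\delta$ is the largest value
that the definition in \cite{XE} allows for the constant of that name.

\begin{theorem}
Suppose that
\begin{equation}\label{hyp}
q_M>\frac C\epsilon+\mu_M\quad\text{and}\quad
\rho_c>\frac{Nq_M}{r_c}\quad\text{for all }c.
\end{equation}
Then $\delta>0$ and $B_0\le B$, and every run of \ALG{} satisfies, for
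every $T\ge1$,
\begin{equation}\label{main}
\delta\sum_c\av{S_c+X_c+Z_c}\le B_0+V\sum_c\big(\av{R_c}-r_c\big).
\end{equation}
In particular,
\begin{align}
\liminf_{T\to\infty}\sum_c\E\av{R_c}&\ge\sum_cr_c-\frac BV,\label{thr}\\
\limsup_{T\to\infty}\sum_c\E\av{S_c+X_c+Z_c}
&\le\frac{B+VB_R}\delta,\label{stab}
\end{align}
where $B_R$ is any upper bound on $\limsup_T\sum_c\E\av{R_c}$, for example
$K\mu_M$.
\end{theorem}

\emph{Remark 1 (Strength of the Statement)}: The hypothesis \eqref{hyp} and
the conclusions \eqref{thr} and \eqref{stab} are those of
\cite[Theorem 1]{XE}. The inequality \eqref{main} is stronger. It involves
no limit or expectation, and its constant $B_0$ is linear in the thresholds
$\rho_c$, whereas $B$ is quadratic in them.

\emph{Remark 2 (Rate and Delay)}: By \eqref{main}, each virtual queue $Q$
has $\sum_{t\le T}Q(t)=O(T)$. If $Q$ grows by at most $g$ per slot, this sum
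is at least $Q(T)^2/(2g)$. Hence $Q(T)=o(T)$. Summing \eqref{S}--\eqref{X}
over time then gives, on every run,
\begin{gather*}
\av{A_c}\ge\av{R_c}-o(1),\qquad\av{R_c}\ge a_c-o(1),\\
\textstyle\av{\sum_nU^c_n}\le\rho_c\av{A_c}+o(1).
\end{gather*}
So the virtual input is actually admitted and the minimum rate is met. The
last inequality is the average delay constraint in the form used in
\cite{XE}. For $r_c$ bounded away from zero, \eqref{hyp} allows both $q_M$
and $\rho_c$ to be $O(\frac1\epsilon)$, whatever the value of $V$.

\subsection{Proof of Theorem 1}
We use three lemmas. The first is the double count.

\begin{lemma}
Let $Q(0)=0$ and $Q(t+1)=[Q(t)-y(t)]^++x(t)$, where $x(t)\ge0$ and
$0\le y(t)\le y_M$. Let $f$ be a real sequence such that
$\sum_{t\in I}f(t)\le\sum_{t\in I}y(t)+\sigma$ for every interval $I$ of
slots. Then
\[
\sum_{t=0}^{T-1}Q(t)f(t)\le\sum_{u=1}^{T-1}x(u-1)\big(Q(u)+y_M+\sigma\big).
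\]
\end{lemma}
\begin{IEEEproof}
Regard the backlog as a fluid served first-in first-out. (Formally, the
particles present in slot $t$ are the points of $(J(t)-Q(t),J(t)]$, where
$J(t)=\sum_{\tau<t}x(\tau)$.) Take a particle that enters at the end of
slot $u-1$, with $u<T$. The slots before $T$ in which it is present form an
interval $I=\{u,\dots,v\}$. It outlasts the service of slots
$u,\dots,v-1$, so all of that service went to fluid ahead of it, of which
there was at most $Q(u)$. Therefore
\[
\sum_{t\in I}f(t)\le\sum_{t\in I}y(t)+\sigma\le Q(u)+y_M+\sigma.
\]
Now integrate over the particles. Mass $Q(t)$ is present in slot $t$, and
mass $x(u-1)$ enters at the end of slot $u-1$.
\end{IEEEproof}

The other two lemmas bound, from below and from above, the total
back-pressure that \ALG{} uses for flow $c$ in a slot:
\[
D_c=A_c(p-U^c_{b(c)})+\sum_{(m,n)\in\mathcal L}\mu^c_{mn}(U^c_m-U^c_n).
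\]

\begin{lemma}
If $(z_c)\in\Lambda$, then $z_c\le1$ for all $c$, and in every slot
$\sum_cS_cD_c\ge p\sum_cz_cS_c$.
\end{lemma}
\begin{IEEEproof}
Freeze $S_c$ and $U^c_n$ at their values in the given slot, and let $W$ be
the maximum weight of a link schedule. On a second copy of the network, run
a policy that stabilizes $(z_c)$. Charge a flow $c$ packet the toll
$S_c(U^c_m-U^c_n)$ each time it crosses a link $(m,n)$. No slot collects
more than $W$.

The tolls telescope, so a packet that has reached node $n$ has paid
$S_c(U^c_{b(c)}-U^c_n)$ in all. Suppose that $G_c$ packets arrive in the
first $\tau$ slots and that $H_c$ of them remain undelivered. Since
$U^c_{d(c)}=0$ and $U^c_n\le q_M$,
\[
\sum_cS_c\big(U^c_{b(c)}G_c-q_MH_c\big)\le\tau W.
\]
Also $G_c-H_c\le\tau$, because a source sends at most one packet per slot.
We have $\E G_c/\tau\to z_c$, and by stability $\E\sum_cH_c$ is bounded
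along some sequence $\tau\to\infty$. Hence $z_c\le1$ and
$W\ge\sum_cz_cS_cU^c_{b(c)}$.

As $0\le z_c\le\mu_M$, the admission rule gives
$A_cS_c(p-U^c_{b(c)})\ge z_cS_c(p-U^c_{b(c)})$. Sum this over $c$ and add
the bound on $W$.
\end{IEEEproof}

\begin{lemma}
For every flow $c$ and every interval $I$ of slots,
\[
\sum_{t\in I}(D_c(t)-C)\le p\sum_{t\in I}A_c(t)+\tfrac12(N-1)q_M^2.
\]
\end{lemma}
\begin{IEEEproof}
Drop the index $c$ and put $e_n=U_n(t+1)-U_n(t)$. A link of positive weight
has a nonempty sender, so every scheduled transmission takes place.
Collecting the coefficient of each $U_n(t)$ in $D(t)$ therefore gives
\begin{align*}
D(t)-pA(t)&=-\sum_nU_n(t)e_n\\
&=\tfrac12\sum_n\big(U_n(t)^2-U_n(t+1)^2+e_n^2\big).
\end{align*}
We have $|e_n|\le\mu_M$ at the source and $|e_n|\le1$ elsewhere, so
$\frac12\sum_ne_n^2\le C$. Sum over $I$. The remaining squares telescope,
and at the start of $I$ at most $N-1$ queues are nonempty, each of length
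at most $q_M$.
\end{IEEEproof}

We now prove the theorem by applying Lemma 1 to each virtual queue. For
$Z_c$ and $X_c$, take $f=y$ and $\sigma=0$. Their inputs are at most $a_c$
and $Nq_M$, so
\begin{align}
\av{Z_cR_c}&\le a_c\big(\av{Z_c}+\mu_M\big),\label{cZ}\\
\rho_c\av{X_cR_c}&\le Nq_M\big(\av{X_c}+\rho_c\mu_M\big).\label{cX}
\end{align}
For $S_c$, Lemma 3 lets us take $f=(D_c-C)/p$ and
$\sigma=(N-1)q_M^2/(2p)$. Using $S_c(u)\le S_c(u-1)+\mu_M$, and then
$4p\mu_M\le(p+\mu_M)^2=q_M^2$, we get
\begin{align}
&\av{S_cD_c}-C\av{S_c}\notag\\
&\quad\le p\av{S_cR_c}+\mu_M\big(2p\mu_M+\tfrac12(N-1)q_M^2\big)\notag\\
&\quad\le p\av{S_cR_c}+\tfrac12\mu_MNq_M^2.\label{cS}
\end{align}

Sum \eqref{cS} over $c$, apply Lemma 2 with $z_c=r_c+\epsilon$, and divide
by $q_M$:
\begin{align}
\frac{\epsilon p-C}{q_M}\sum_c\av{S_c}
&\le\frac p{q_M}\sum_c\av{S_c(R_c-r_c)}\notag\\
&\quad+\tfrac12K\mu_MNq_M.\label{one}
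\end{align}
Since $0\le r_c\le1\le\mu_M$, the difference $R_c-r_c$ is nonnegative when
\eqref{ctrl} holds and nonpositive when it fails. Together with \eqref{cZ}
and \eqref{cX}, this gives
\begin{align*}
&\frac p{q_M}\av{S_c(R_c-r_c)}\le\av{(V+\rho_cX_c+Z_c)(R_c-r_c)}\\
&\quad\le V(\av{R_c}-r_c)-(\rho_cr_c-Nq_M)\av{X_c}\\
&\qquad-(r_c-a_c)\av{Z_c}+\mu_M(Nq_M\rho_c+a_c).
\end{align*}
Substituting into \eqref{one} proves \eqref{main}.

Finally, $\delta>0$ by \eqref{hyp} and $r_c>a_c$. The bound $B_0\le B$
follows from $\mu_MNq_M\rho_c\le\frac12(\mu_M^2\rho_c^2+N^2q_M^2)$ and
$\mu_Ma_c\le\frac12(\mu_M^2+a_c^2)$. Take expectations in \eqref{main} and
let $T\to\infty$. Discarding the left side gives \eqref{thr}, and
discarding $-V\sum_cr_c$ gives \eqref{stab}.\hfill$\blacksquare$

\section{Further Discussions}
\subsection{Smaller Buffers}
The value of $C$ was used only in the bound $\frac12\sum_ne_n^2\le C$ of
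Lemma 3. Since $e_n=0$ at the destination, Theorem 1 remains true with
$C=\frac12(N-2+\mu_M^2)$. For large $N$, this roughly halves the buffer
size and the delay thresholds required by \eqref{hyp}.

\subsection{Suboptimal Algorithms}
Suppose that the scheduler uses only admissions and links of positive
weight, but attains only a fraction $\gamma\in(0,1)$ of the maximum of
$\sum_cS_cD_c$ in each slot. Proposition 1 and Lemma 3 do not use
maximality, and the lower bound in Lemma 2 is multiplied by $\gamma$. So
\eqref{main} holds with $(r_c,\epsilon)$ replaced by
$(\gamma r_c,\gamma\epsilon)$ throughout, provided that
\[
q_M>\frac C{\gamma\epsilon}+\mu_M,\qquad
\rho_c>\frac{Nq_M}{\gamma r_c},\qquad\gamma r_c>a_c.
\]
The virtual queues are then stable, and the throughput is at least
$\gamma\sum_cr_c-B_0/V$. This recovers the stability and throughput
guarantees of \cite[Theorem 2]{XE}.

\section{Conclusions and Future Works}
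The theorem of Xue and Ekici follows from one count applied to three
queues, together with two telescoping sums for the back-pressure. We have
not treated the extensions in \cite{XE} to random arrivals, delayed queue
information and fading channels. Carrying the count over to them is a
natural next step.

\end{document}
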